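\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Theorem \ref{t:main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\cl}{cl}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iB}{\mathcal{B}}
\newcommand{\iN}{\mathcal{N}}
\newcommand{\iO}{\mathcal{O}}
\newcommand{\iP}{\mathcal{P}}
\newcommand{\iQ}{\mathcal{Q}}
\newcommand{\iU}{\mathcal{U}}

\begin{document}

\title[Fibers of generic maps: a short proof]{A short proof of Balka's theorem on the fibers of generic continuous maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

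\begin{abstract}
Let $K$ be a compact metric space of topological dimension at least $n$, and let $\dim_*$ stand for topological, Hausdorff, or packing dimension. Let $d^n_*(K)$ be the least value of $\dim_*(K\setminus F)$ over $\sigma$-compact sets $F$ of topological dimension less than $n$. Balka proved that for a generic continuous map $f\colon K\to \RR^n$ no fiber has dimension larger than $d^n_*(K)$, while for each $d<d^n_*(K)$ all fibers over some non-empty open set have dimension at least $d$.

We give a short proof of this theorem from textbook facts of dimension theory. The lower bounds for topological and Hausdorff dimension are obtained together in one paragraph, without inductive topological Hausdorff dimensions. The lower bound for packing dimension needs neither the Banach--Mazur game nor a tree construction.
\end{abstract}

\maketitle

\section{Introduction}

The level sets of generic continuous functions, in the sense of Baire category, have been studied for a long time, see for instance Bruckner and Garg~\cite{BG}. This paper concerns their dimensions. We write $\dim_T$, $\dim_H$, and $\dim_P$ for topological, Hausdorff, and packing dimension, and $\dim_*$ for any one of them. The empty set has dimension $-1$. Throughout, $n$ is a positive integer, $K$ is a compact metric space, and $C(K,\RR^n)$ is the Banach space of continuous maps from $K$ to $\RR^n$.

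\subsection{Earlier results}
Hurewicz~\cite{Hu} showed that if $\dim_T K<n$, then no fiber of a generic $f\in C(K,\RR^n)$ has more than $n$ points. For $K=[0,1]^m$ with $m\geq n$, Kirchheim~\cite{Ki} proved that the fibers of a generic $f$ over $\inter f(K)$ have Hausdorff dimension $m-n$. The Hausdorff dimension of the fibers for arbitrary $K$ was described by Balka, Buczolich, and Elekes~\cite{BBE} for $n=1$, and by Balka~\cite{B1} for all $n$. Finally, Balka~\cite{B2} settled the cases of topological and packing dimension, and expressed all three answers by the following quantity.

\begin{definition}\label{d:dn} Set
\[ d^n_*(K)=\inf\{\dim_*(K\setminus F): F\subset K \textrm{ is $\sigma$-compact and } \dim_T F<n\}.\]
\end{definition}

\subsection{The Main Theorem}
Our purpose is to give a simpler proof of the main result of \cite{B2}. Its full form is stated and proved in Section~\ref{s:main}.

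\begin{main}[Main Theorem, short form]
If $\dim_T K\geq n$, then a generic map $f\in C(K,\RR^n)$ has the following properties.
\begin{enumerate}[(i)]
\item Every fiber satisfies $\dim_* f^{-1}(y)\leq d^n_*(K)$.
\item For each $d<d^n_*(K)$, the inequality $\dim_* f^{-1}(y)\geq d$ holds on a non-empty open set of points $y\in\RR^n$.
\end{enumerate}
\end{main}

The difficulty lies in (ii). The only earlier proof known to us consists of three separate arguments. The Hausdorff case \cite{B1} rests on the equivalence of four definitions of the inductive topological Hausdorff dimension, by bases, decompositions, partitions, and covers \cite[Theorem~4.4]{B1}. The topological case \cite[Section~4.1]{B2} passes through the formula $d^n_T(K)=\dim_T K-n$, and uses the addition, decomposition, and separation theorems. In the packing case \cite[Section~4.2]{B2} a tree of closed sets is built during a Banach--Mazur game, with the help of a lemma on the stability of images \cite[Lemma~7.11]{B1} and a criterion of Haase \cite[Lemma~4]{Ha}. We use none of these tools.

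\subsection{The new proof}
Section~\ref{s:pert} contains one perturbation lemma, from which we derive the lower bounds in two ways.

For $\dim_T$ and $\dim_H$, take a dense sequence in the set of maps for which (ii) fails, and put a countable dense family of small fibers of each of them into a single small $G_\delta$ set. The complement of this set contains a compact set $L$ with $\dim_T L\geq n$. Every map of the sequence sends $L$ to a set with empty interior, and such maps form a nowhere dense set. This is the whole argument, see Subsection~\ref{ss:hull}.

For $\dim_P$ we do not construct a large subset of each fiber. We pass to a suitable compact subset of $K$ and show that if a generic map sends a basic open set over a cube, then it still does so after any set of finite packing number has been cut out. Repeating this with the same cube shows that no fiber over the cube is a countable union of such sets, see Subsection~\ref{ss:packing}. The argument also gives Balka's theorem on generalized packing measures \cite[Theorem~4.12]{B2}, without its assumption that the gauge function is left-continuous.

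These two arguments are our contribution, and the other ingredients are known. Maps with a dense set of small fibers are the \emph{level narrow} maps of \cite{BBE,B1}, where $G_\delta$ hulls are also used. The perturbation lemma is a form of the classical construction of stable values \cite[Theorem~VI~2]{HW}. Placing stable values near the centers of a large packing is the idea of \cite[Lemma~4.19]{B2}. Lemma~\ref{l:kernel} and the reduction of (i) to Hurewicz's theorem are also taken from \cite{B2}. We prove all of these in the form we need, including Hurewicz's theorem.

\section{Preliminaries}\label{s:pre}

Closed and open balls are denoted by $B(x,r)$ and $U(x,r)$, and $\cl A$, $\inter A$, $\partial A$ are the closure, interior, and boundary of $A$. We give $\RR^n$ the norm $|y|=\max_i|y_i|$, so its balls are cubes. The space $C(K,\RR^n)$ with the corresponding supremum norm is complete and separable. A property is \emph{generic} if it fails only on a countable union of nowhere dense sets.

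Apart from the theorems of Urysohn and Tietze, we use the following four standard results. For topological dimension they are Theorems 1.5.3, 1.5.11, 1.7.9, and 1.7.7 of \cite{E}, respectively. For Hausdorff and packing dimension see \cite{Ma}. All three dimensions are monotone.

\begin{theorem}[Countable stability]\label{t:sum}
If $X_1,X_2,\ldots\subset K$ are $\sigma$-compact, then $\dim_*\bigcup_i X_i=\sup_i\dim_* X_i$. For $\dim_H$ and $\dim_P$ the sets $X_i$ may be arbitrary.
\end{theorem}

In particular, a $\sigma$-compact set of topological dimension at least $n$ has a compact subset of topological dimension at least $n$.

\begin{theorem}[$G_\delta$ hulls]\label{t:hull}
If $\dim_*$ is $\dim_T$ or $\dim_H$, then each $X\subset K$ lies in a $G_\delta$ set $G\subset K$ with $\dim_* G=\dim_* X$.
\end{theorem}

A \emph{partition} between two subsets of a space $L$ is a set $L\setminus(V^-\cup V^+)$, where $V^-$ and $V^+$ are disjoint open sets containing the first and the second subset, respectively.

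\begin{theorem}[Partitions]\label{t:part}
A compact metric space $L$ with $\dim_T L\geq n$ contains pairs $(A_1^-,A_1^+),\dots,(A_n^-,A_n^+)$ of disjoint closed sets such that $\bigcap_{i=1}^n P_i\neq\emptyset$ whenever each $P_i$ is a partition between $A_i^-$ and $A_i^+$.
\end{theorem}

\begin{theorem}[Covers]\label{t:cover}
A compact metric space $L$ with $\dim_T L<n$ has finite open covers by sets of arbitrarily small diameter in which no point is covered more than $n$ times.
\end{theorem}

A \emph{gauge function} is a non-decreasing $h\colon[0,\infty)\to[0,\infty)$. For $A\subset K$ and $\delta>0$ let $P^h_\delta(A)$ be the supremum of $\sum_j h(r_j)$ over finite families of disjoint balls $B(x_j,r_j)$ of $K$ with $x_j\in A$ and $0\leq r_j\leq\delta$. The \emph{packing number} and the \emph{packing measure} of $A$ are
\[ P^h_0(A)=\inf_{\delta>0}P^h_\delta(A),\qquad \iP^h(A)=\inf\Big\{\sum_{i=1}^\infty P_0^h(A_i): A\subset\bigcup_{i=1}^\infty A_i\Big\}.\]
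For $h(r)=r^d$, where $d\geq 0$ and $0^0=1$, we write $P_0^d$ and $\iP^d$. If $A\neq\emptyset$, then $\dim_P A=\sup\{d\geq 0:\iP^d(A)=\infty\}$, with $\sup\emptyset=0$. It follows that for $d\geq 0$
\begin{equation}\label{eq:pack}
\dim_P A>d\ \Longrightarrow\ P_0^d(A)=\infty, \qquad\quad \iP^d(A)=\infty\ \Longrightarrow\ \dim_P A\geq d.
\end{equation}

\section{A perturbation lemma}\label{s:pert}

\begin{lemma}\label{l:pert}
Let $f\in C(K,\RR^n)$ and $\eps>0$. Let $L_1,\dots,L_m\subset K$ be disjoint compact sets with $\dim_T L_j\geq n$ and $f(L_j)\subset B(z_j,\eps)$, where $z_j\in\RR^n$. Then there is a non-empty open set $\iU\subset B(f,4\eps)$ such that $B(z_j,\eps)\subset g(L_j)$ for all $g\in\iU$ and all $j$.
\end{lemma}

\begin{proof}
In each $L_j$ choose pairs $(A^-_{ij},A^+_{ij})$, $1\leq i\leq n$, by Theorem~\ref{t:part}. Urysohn's lemma gives a continuous $\phi\colon K\to[-1,1]^n$ whose $i$th coordinate is $-1$ on $\bigcup_j A^-_{ij}$ and $1$ on $\bigcup_j A^+_{ij}$. Put $\iU=U(f+3\eps\phi,\eps)$. If $g\in\iU$ and $y\in B(z_j,\eps)$, then on $L_j$ we have
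\[ |g-y-3\eps\phi|\leq |g-f-3\eps\phi|+|f-y|<3\eps.\]
So the $i$th coordinate of $g-y$ is negative on $A^-_{ij}$ and positive on $A^+_{ij}$, and its zero set in $L_j$ is a partition between these sets. The $n$ partitions have a common point, at which $g$ takes the value $y$.
\end{proof}

\begin{corollary}\label{c:int}
If $L\subset K$ is compact and $\dim_T L\geq n$, then the maps $f$ with $\inter f(L)=\emptyset$ form a nowhere dense subset of $C(K,\RR^n)$.
\end{corollary}

\begin{proof}
Given $f$ and $\eps>0$, cover $f(L)$ by finitely many cubes $B(z,\eps)$. By Theorem~\ref{t:sum}, one of the sets $L\cap f^{-1}(B(z,\eps))$ has topological dimension at least $n$. Applied to this set, Lemma~\ref{l:pert} gives a non-empty open subset of $B(f,4\eps)$ whose members $g$ satisfy $B(z,\eps)\subset g(L)$.
\end{proof}

\section{The Main Theorem}\label{s:main}

We now prove \cite[Theorem~4.2]{B2} in its full form.

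\begin{theorem}[Main Theorem; Balka]\label{t:main}
Suppose that $\dim_T K\geq n$, and let $\dim_*$ be $\dim_T$, $\dim_H$, or $\dim_P$. There is a $G_\delta$ set $G\subset K$ with $\dim_* G=d^n_*(K)$ such that a generic $f\in C(K,\RR^n)$ has the following properties.
\begin{enumerate}[(i)]
\item Each $y\in\RR^n$ satisfies $\#(f^{-1}(y)\setminus G)\leq n$ and $\dim_* f^{-1}(y)\leq d^n_*(K)$.
\item For each $d<d^n_*(K)$ there is a non-empty open set $U_{f,d}\subset\RR^n$ such that $\dim_* f^{-1}(y)\geq d$ whenever $y\in U_{f,d}$.
\end{enumerate}
\end{theorem}

Part (i) comes from Hurewicz's theorem. For completeness we include the classical general position argument.

\begin{lemma}[Hurewicz]\label{l:Hur}
If $F\subset K$ is $\sigma$-compact and $\dim_T F<n$, then a generic $f\in C(K,\RR^n)$ satisfies $\#(f^{-1}(y)\cap F)\leq n$ for all $y\in\RR^n$.
\end{lemma}

\begin{proof}
Write $F$ as a countable union of compact sets, and intersect these with the closures of the members of a countable basis of $K$. Any $n+1$ distinct points of $F$ lie in pairwise disjoint members of the resulting countable family. So it suffices to show, for disjoint non-empty compact sets $L_0,\dots,L_n\subset F$, that the open set $\{g:\bigcap_j g(L_j)=\emptyset\}$ is dense in $C(K,\RR^n)$.

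Fix $f$ and $\eps>0$. Cover $L_j$ as in Theorem~\ref{t:cover} by non-empty sets $V$ with $\diam f(V)<\eps$. Take points $x_V\in V$ and a partition of unity $(p_V)$ subordinate to this cover. Then $g_j=\sum_V f(x_V)p_V$ is within $\eps$ of $f$ on $L_j$. Each value of $g_j$ is a convex combination of at most $n$ of the points $f(x_V)$, so $g_j(L_j)$ lies in a finite union $H_j$ of affine hyperplanes. The set
\[ \{(y-z_0,\dots,y-z_n): y\in\RR^n,\ z_j\in H_j\}\subset(\RR^n)^{n+1}\]
is a finite union of affine subspaces of dimension at most $n+(n+1)(n-1)<n(n+1)$. Choose $(t_0,\dots,t_n)$ outside it with all $|t_j|<\eps$. Then $\bigcap_j(H_j+t_j)=\emptyset$. By Tietze's theorem some $g\in B(f,2\eps)$ equals $g_j+t_j$ on $L_j$ for every $j$, and then $\bigcap_j g(L_j)=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}~(i)]
Let $F$ be the union of a minimizing sequence of sets in Definition~\ref{d:dn}, and let $G=K\setminus F$. Then $\dim_T F<n$ by Theorem~\ref{t:sum}, so $G$ is a non-empty $G_\delta$ set with $\dim_* G=d^n_*(K)$. By Lemma~\ref{l:Hur}, each fiber of a generic map has at most $n$ points outside $G$. Removing them from the fiber leaves a $\sigma$-compact subset of $G$. By Theorem~\ref{t:sum} the fiber has dimension at most $\max\{\dim_* G,0\}=d^n_*(K)$.
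\end{proof}

It is enough to prove (ii) for a fixed $d<d^n_*(K)$, since we may then intersect the co-meager sets belonging to rational values of $d$. This is done in the next two subsections.

\subsection{Topological and Hausdorff dimensions}\label{ss:hull}

For these dimensions (ii) is immediate from the following theorem.

\begin{theorem}\label{t:TH}
Let $\dim_*$ be $\dim_T$ or $\dim_H$, and let $d<d^n_*(K)$. Let $\iN$ consist of the maps $f\in C(K,\RR^n)$ for which $\{y:\dim_* f^{-1}(y)\leq d\}$ is dense in $\RR^n$. Then $\iN$ is nowhere dense.
\end{theorem}

\begin{proof}
We may assume that $\iN\neq\emptyset$. Let $f_1,f_2,\ldots\in\iN$ be dense in $\iN$. For each $i$ choose a countable dense set $S_i\subset\RR^n$ such that $\dim_* f_i^{-1}(y)\leq d$ for all $y\in S_i$. The set $\bigcup_i f_i^{-1}(S_i)$ is a countable union of compact sets of dimension at most $d$. By Theorems~\ref{t:sum} and~\ref{t:hull} it lies in a $G_\delta$ set $E$ with $\dim_* E\leq d$. Since $d<d^n_*(K)$, the $\sigma$-compact set $K\setminus E$ has topological dimension at least $n$, so it contains a compact set $L$ with $\dim_T L\geq n$. For every $i$ the image $f_i(L)$ misses $S_i$, and thus has empty interior. By Corollary~\ref{c:int} the set $\{f_1,f_2,\dots\}$ is nowhere dense. Hence so is its closure, which contains $\iN$.
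\end{proof}

\subsection{Packing dimension}\label{ss:packing}

Here we obtain (ii) from a statement about arbitrary gauge functions. Its case $M=K$ contains \cite[Theorem~4.12]{B2}.

\begin{theorem}\label{t:gauge}
Let $h$ be a gauge function. Let $M\subset K$ be a non-empty compact set whose non-empty relatively open subsets $W$ all satisfy $\dim_T W\geq n$ and $P_0^h(W)=\infty$. Then for a generic $f\in C(K,\RR^n)$, no fiber $f^{-1}(y)$ with $y\in\inter f(M)$ can be covered by countably many sets $A$ with $P_0^h(A)<\infty$. In particular, $\iP^h$ is not $\sigma$-finite on these fibers.
\end{theorem}

We first explain how this finishes the proof of the Main Theorem. The set $M$ is supplied by \cite[Lemma~4.15]{B2}, which we reprove.

\begin{lemma}\label{l:kernel}
If $0\leq d<d^n_P(K)$, then there is a non-empty compact set $M\subset K$ whose non-empty relatively open subsets $W$ all satisfy $\dim_T W\geq n$ and $\dim_P W>d$.
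\end{lemma}

\begin{proof}
Call $X\subset K$ \emph{negligible} if $\dim_P(X\setminus F)\leq d$ for some $\sigma$-compact $F\subset K$ with $\dim_T F<n$. Subsets and countable unions of negligible sets are negligible, and $K$ is not. By the Lindel\"of property there is a largest negligible open set $V$. Put $M=K\setminus V$, which is non-empty. If $V'$ is open and $V'\cap M$ is negligible, then $V'$ is negligible, so $V'\cap M=\emptyset$. Thus no non-empty relatively open $W\subset M$ is negligible. Taking $F=W$ and $F=\emptyset$ gives the two inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}~(ii) for $\dim_P$]
If $d<0$, take $U_{f,d}=\inter f(K)$, which is generically non-empty by Corollary~\ref{c:int}. If $d\geq 0$, take $M$ from Lemma~\ref{l:kernel} and let $U_{f,d}=\inter f(M)$, which is generically non-empty for the same reason. By \eqref{eq:pack}, Theorem~\ref{t:gauge} applies with $h(r)=r^d$, and shows that a generic $f$ satisfies $\dim_P f^{-1}(y)\geq d$ for all $y\in U_{f,d}$.
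\end{proof}

It remains to prove Theorem~\ref{t:gauge}, so fix $h$ and $M$ as there. For $k\in\NN^+$ call a set $A\subset K$ \emph{$k$-small} if $P^h_{1/k}(A)\leq k$. Every set with $P^h_0(A)<\infty$ is $k$-small for some $k$.

\begin{lemma}\label{l:miss}
Let $k\in\NN^+$. Each non-empty relatively open $W\subset M$ contains finitely many disjoint non-empty relatively open sets $W_j$ such that every $k$-small set misses at least one of them.
\end{lemma}

\begin{proof}
Since $P_0^h(W)=\infty$, there are finitely many disjoint balls $B(x_j,r_j)$ with $x_j\in W$, $r_j\leq 1/k$, and $\sum_j h(r_j)>k$. By compactness the balls $B(x_j,r_j+\delta)$ are still disjoint for some $\delta>0$. Let $W_j=W\cap U(x_j,\delta)$. If $A$ contains a point $x_j'\in W_j$ for each $j$, then the balls $B(x_j',r_j)\subset B(x_j,r_j+\delta)$ are disjoint, so $P^h_{1/k}(A)>k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gauge}]
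Let $\iB$ be a countable basis of $M$ that contains $M$ and is closed under finite unions. Let $\iQ$ be the family of cubes $B(z,r)\subset\RR^n$ with $z$ and $r>0$ rational. For $V\in\iB$, $Q\in\iQ$, and $k\in\NN^+$, let $\iO(V,Q,k)$ be the interior of the set of those $g\in C(K,\RR^n)$ that satisfy the following condition:
\begin{equation}\label{eq:avoid}
\textrm{for each $k$-small $A$ there is $V'\in\iB$ with } \cl V'\subset V\setminus A \textrm{ and } Q\subset g(V').
\end{equation}
We claim that every $f\in C(K,\RR^n)$ satisfies
\begin{equation}\label{eq:claim}
Q\subset f(V)\quad\Longrightarrow\quad f\in\cl\iO(V,Q,k).
\end{equation}

Let $Q\subset f(V)$ and $\eps>0$. Choose a maximal set of points $z_i\in Q$ at mutual distances at least $\eps$. This set is finite, and the cubes $B(z_i,\eps)$ cover $Q$. The sets $W_i=V\cap f^{-1}(U(z_i,\eps/2))$ are disjoint, non-empty, and open in $M$. Take sets $W_{ij}\subset W_i$ from Lemma~\ref{l:miss}, and compact sets $L_{ij}\subset W_{ij}$ with $\dim_T L_{ij}\geq n$. Lemma~\ref{l:pert} gives a non-empty open set $\iU\subset B(f,4\eps)$ such that $B(z_i,\eps)\subset g(L_{ij})$ for all $g\in\iU$ and all $i,j$.

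Given a $k$-small set $A$, pick for each $i$ an index $j(i)$ with $A\cap W_{ij(i)}=\emptyset$. By compactness there is a $V'\in\iB$ with
\[ \bigcup_i L_{ij(i)}\subset V'\subset\cl V'\subset\bigcup_i W_{ij(i)}\subset V\setminus A.\]
Then $g(V')\supset\bigcup_i B(z_i,\eps)\supset Q$ for every $g\in\iU$. Hence $\iU\subset\iO(V,Q,k)$, and \eqref{eq:claim} follows.

The boundary of an open set is nowhere dense, so a generic $f$ lies in none of the countably many sets $\partial\iO(V,Q,k)$. Fix such an $f$. By \eqref{eq:claim}, whenever $Q\subset f(V)$, the map $f$ itself satisfies \eqref{eq:avoid} for every $k$.

Now let $y\in\inter f(M)$, and let $A_1,A_2,\ldots\subset K$ satisfy $P_0^h(A_i)<\infty$. Choose $Q\in\iQ$ with $y\in Q\subset f(M)$. Starting from $V_0=M$, we obtain recursively from \eqref{eq:avoid} sets $V_i\in\iB$ with
\[ \cl V_i\subset V_{i-1}\setminus A_i\quad\textrm{and}\quad Q\subset f(V_i).\]
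The compact sets $f^{-1}(y)\cap\cl V_i$ are non-empty and decreasing, so they have a common point. This point belongs to $f^{-1}(y)$ and to none of the sets $A_i$.
\end{proof}

\end{document}
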